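\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\kk{\Bbbk}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\Bir{\mathsf{Bir}}
\def\Aut{\mathsf{Aut}}
\def\PGL{\mathsf{PGL}}
\def\Cr{\mathsf{Cr}}
\def\eps{\varepsilon}

\begin{document}
\title{Homeomorphism types of groups of birational transformations}
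\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Zariski topology of $\Bir(X)$ decides whether $X$ is ruled, but determines neither the birational class nor the dimension of $X$. We also prove that the Cremona group of infinite rank is homeomorphic to the field $\kk(x)$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed, of any characteristic. Varieties are identified with their sets of $\kk$-points and may be reducible, but the letters $X$ and $Y$ always denote irreducible varieties of positive dimension. A map $\rho$ from a variety $T$ to the group $\Bir(X)$ of birational transformations is a \emph{family} if $(a,x)\mapsto (a,\rho(a)(x))$ defines an isomorphism between two open subsets of $T\times X$ which both surject onto $T$. Following Demazure and Serre \cite{Dem,Ser}, a subset of $\Bir(X)$ is \emph{closed} if its preimage under every family is closed. This is the \emph{Zariski topology} of $\Bir(X)$. We forget the group law and study the following question.

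\begin{question}
What is the homeomorphism type of $\Bir(X)$? Does it determine $X$ birationally, or at least the dimension of $X$, or whether $X$ is ruled?
\end{question}

Two lines of work over $\mathbb{C}$ suggest that a great deal should be determined. The first one concerns $\Bir(X)$ as an abstract group. Cantat proved that Cremona groups of different ranks are not isomorphic \cite{Can}. Regeta, Urech and van Santen proved that the group detects rationality and ruledness \cite{RUSa}, and with Chen and Esser that it determines a ruled variety up to birational maps and field automorphisms \cite{CERUS}. The second one is the theorem of Koll\'ar, Lieblich, Olsson and Sawin that a normal projective variety of dimension at least $2$ is determined, as a scheme, by its Zariski topology \cite{KLOS}.

The question above is the common counterpart of these results; we have not seen it posed in print. What is known about the homeomorphism type in the ruled case is negative. Blanc and Furter showed that $\Bir(\PP^n)$ is not homeomorphic to an ind-variety for $n\geq 2$ \cite{BF}. Using the parameter spaces of \cite{RUSb}, Fong and Urech recently extended this to $\Bir(Y\times\PP^1)$ for smooth projective $Y$ \cite{FU}.

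Our first result identifies the space for a large class of ruled varieties. We give the field $\kk(x)$ the topology of the group of translations $(x,y)\mapsto (x,y+f(x))$ in $\Bir(\AA^2)$.

\begin{theoremA}\label{A}
For every $Y$, the closed subgroup $\PGL_2(\kk(Y))$ of $\Bir(Y\times\PP^1)$ is homeomorphic to $\kk(x)$. If $Y$ and $Y'$ are not uniruled and $\Bir(Y)$, $\Bir(Y')$ are finite, then $\Bir(Y\times\PP^1)$ and $\Bir(Y'\times\PP^1)$ are homeomorphic if and only if $\Bir(Y)$ and $\Bir(Y')$ have the same order.

In particular, for every $n\geq 2$ there is a smooth projective variety $X$ of dimension $n$ such that $\Bir(X)$ is homeomorphic to $\kk(x)$.
\end{theoremA}

Thus, for a smooth projective curve $C$ of genus at least $2$, the space $\Bir(C\times \PP^1)$ remembers the number of automorphisms of $C$ and nothing else.

The same space occurs among Cremona groups. Write $\Cr_n=\Bir(\AA^n)$ and include $\Cr_n$ in $\Cr_{n+1}$ by $g\mapsto g\times\mathrm{id}$. The union $\Cr_\infty$, with the inductive limit topology, is the Cremona group of infinite rank (see \cite{Pop}).

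\begin{theoremA}\label{B}
The group $\Cr_\infty$ is homeomorphic to $\kk(x)$.
\end{theoremA}

To prove Theorems \ref{A} and \ref{B}, we characterise $\kk(x)$ by extension properties (Proposition \ref{unique}). This is an algebraic analogue of Sakai's characterisation of $\mathbb{R}^\infty$ \cite{Sak}, and it borrows the back-and-forth method and Klee's graph trick \cite{Kle} from infinite-dimensional topology. Our homeomorphisms and their inverses send families to families after a proper base change. They resemble the continuous rational functions of Koll\'ar and Nowak \cite{KN}, who prove a comparable extension theorem over the reals. The closest algebraic precedent known to us is Gaitsgory's theorem on the homological contractibility of spaces of rational maps from a curve \cite{Gai}.

Although the dimension is lost, ruledness can be read from the topology.

\begin{theoremA}\label{C}
Assume that $\dim X\geq 2$. The following are equivalent:
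\begin{enumerate}
\item $X$ is ruled, i.e.\ birational to $Y\times \PP^1$ for some $Y$.
\item Some closed subset of $\Bir(X)$ is homeomorphic to $\AA^2$.
\item For every $X'$, of any dimension, some closed subset of $\Bir(X)$ is homeomorphic to $\Bir(X')$.
\end{enumerate}
\end{theoremA}

For instance, every Cremona group is homeomorphic to a closed subset of the plane Cremona group. We do not decide whether two Cremona groups of different finite ranks $\geq 2$ are homeomorphic, see Remark \ref{open}.

\section{Preliminaries}

\subsection{Spaces and algebraic maps}

This subsection sets up a language which applies both to fields and to groups of birational transformations.

\begin{definition}
A \emph{space} is a set $G$ together with, for every variety $T$, a collection of maps $T\to G$ called \emph{families}. We require that constant maps are families, that the pullback of a family by a morphism $T'\to T$ is a family, and that being a family is Zariski-local on $T$.

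A subset of $G$ is \emph{closed} if its preimage under every family is closed, and \emph{bounded} if it lies in the image of a family. An \emph{exhaustion} of $G$ is an increasing sequence of bounded closed subsets such that every bounded subset lies in one of them.
\end{definition}

A variety is a space, whose families are the morphisms. Subsets and finite products of spaces are spaces in the obvious way, and always carry the topology defined by their families. On a closed subset this is the induced topology. Given an exhaustion, a subset is closed if and only if it meets each term in a closed set.

\begin{definition}
An \emph{envelope} is a proper morphism of varieties $T'\to T$ which is surjective on $F$-points for every field $F\supset\kk$ (see \cite[\S 18.3]{Ful}). A map of spaces $f\colon G\to G'$ is \emph{algebraic} if, for every family $\rho\colon T\to G$, the pullback of $f\circ \rho$ to some envelope of $T$ is a family. It is an \emph{isomorphism} if it is bijective and $f$, $f^{-1}$ are algebraic. It is an \emph{embedding} if it is an isomorphism onto a closed subset of $G'$.
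\end{definition}

The following facts will be used without comment. Envelopes are stable under composition and under reduced base change, so compositions and tuples of algebraic maps are algebraic. Envelopes are closed and surjective, so algebraic maps are continuous and isomorphisms are homeomorphisms. A bounded closed set is the image of a family, so its image under an algebraic map is bounded.

A finite closed cover gives an envelope, so a map which is algebraic on two closed subsets is algebraic on their union. Finally, if $W\subset T$ is closed and $T'\to T$ is proper and an isomorphism over $T\setminus W$, then $T'\sqcup W\to T$ is an envelope.

The next lemma allows us to turn an algebraic map on $W$ into a family without modifying $T\setminus W$.

\begin{lemma}\label{flatten}
Let $W$ be a closed subset of a quasi-projective variety $T$ and let $P\to W$ be an envelope. There is a projective morphism $\beta\colon T'\to T$, which is an isomorphism over $T\setminus W$, such that the morphism from the reduced variety $W'=\beta^{-1}(W)$ to $W$ lifts to $P$ Zariski-locally on $W'$.
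\end{lemma}

\begin{proof}
We use noetherian induction on $W$, the empty case being trivial. Embed $T$ in a projective space with coordinates $t$, and let $V$ be an irreducible component of $W$. Its generic point lifts to $P$. By Chow's lemma, there is a rational map $[j_0:\dots:j_r]\colon V\dashrightarrow\PP^r$, given by forms in $t$, whose closed graph $\Gamma\subset V\times\PP^r$ maps to $P$ over $W$.

Multiply the $j_i$ by a form of large degree which vanishes on the other components of $W$ but not on $V$. Then append forms of the same degree whose common zero set in $T$ is $W$. This does not change $\Gamma\to V$. Now the common zero set $W_1\subset T$ of the $j_i$ is a proper closed subset of $W$, and $W\setminus W_1\subset V$. The subset $\Gamma$ of $T\times\PP^r$ is cut out by bihomogeneous equations $F(t,w)=0$, which we take of a common degree $e\geq 1$ in $w$. Each form $F(t,j(t))$ vanishes on $W\setminus W_1$ and on $W_1$.

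Let $\II$ be the ideal sheaf of $W$ and $\JJ$ the ideal sheaf generated by the $j_i$. Let $T_1\to T$ be given by the induction hypothesis for $W_1$. Let $T'\to T_1$ be the blowup of the product of the inverse images of $\II$, $\JJ$ and $\II+\JJ^{e+1}$. These three ideals are trivial outside $W$ and become invertible on $T'$. Near a point of $W'$, let $a$ and $b$ generate $\II\OO_{T'}$ and $\JJ\OO_{T'}$. The ideal $(a,b^{e+1})$ is principal, so near this point one of two cases occurs.

If $b^{e+1}\in(a)$, then $W'$ maps locally into $W_1$, and it lifts by the choice of $T_1$. Otherwise $a=cb^{e+1}$ for a regular function $c$. Write $j_i=bw_i$, where the $w_i$ have no common zero. Then $b^eF(t,w)\in(a)$, hence $F(t,w)\in (cb)$. Since $cb$ vanishes on $W'$, the morphism $(\beta,[w])$ sends $W'$ locally into $\Gamma$, which maps to $P$.
\end{proof}

\subsection{Fields as spaces}

Put $\KK=\kk(x_1,x_2,\dots)$. From now on, $K$ denotes either $\KK$ or a function field $\kk(Y)$. A map $\rho\colon T\to K$ is a \emph{family} if $T$ is covered by open subsets $U$ on which
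\[
\rho(a)=A(a)/B(a),\qquad A,B\in\OO(U)\otimes_\kk K,\qquad B(a)\neq 0\text{ for all }a\in U.
\]
The families on $T$ form a $\kk$-algebra. The zero set of a family is closed, and a family without zeros is invertible.

Hence, for a closed subvariety $V\subset\AA^N$, the set $V(K)$ is closed in $K^N$. Its families do not depend on the affine embedding, and a closed immersion of affine varieties induces an embedding on $K$-points. We apply this to $\PGL_2\subset\AA^{16}$, with coordinates $m_im_j/\det m$, where $m_1,\dots,m_4$ are the entries of a matrix $m$. Any non-zero row $(m_im_j/\det m)_j$ represents the class of $m$. So the families in $\PGL_2(K)$ are the maps given locally by a matrix over $\OO(U)\otimes K$ whose determinant vanishes at no point of $U$.

For finite-dimensional $\kk$-subspaces $E,F\subset K$ with $F\neq 0$, we set
\[
H(E,F)=\{[P:Q]\in\PP(E\oplus F)\mid Q\neq 0\},\qquad \pi([P:Q])=P/Q.
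\]
The map $\pi\colon H(E,F)\to K$ is a family. We denote its image by $[E/F]$.

\begin{lemma}\label{fractions}
The set $[E/F]$ is closed in $K$. Every family $T\to [E/F]$ lifts to a morphism from an envelope of $T$ to $H(E,F)$.
\end{lemma}

\begin{proof}
Let $\rho\colon T\to K$ be a family and let $\Gamma\subset T\times\PP(E\oplus F)$ be the set of pairs $(a,[P:Q])$ with $P=\rho(a)Q$. It lies in $T\times H(E,F)$. Locally it is given by $B(a)P=A(a)Q$, a finite linear system with coefficients in $\OO(U)$. Thus $\Gamma\to T$ is proper, and its image $\rho^{-1}([E/F])$ is closed.

If this image is $T$, the system has a non-zero solution at every $\kk$-point. This is expressed by the vanishing of minors, so it has a non-zero solution at every field-valued point. Hence $\Gamma\to T$ is an envelope.
\end{proof}

Write $K$ as the fraction field of an algebra $\bigcup_d E_d$, where $1\in E_1\subset E_2\subset\cdots$ are finite-dimensional subspaces. Clearing denominators, we see that the sets $[E_d/E_d]$ form an exhaustion of $K$. Therefore closed subsets of $K^N$ also have exhaustions. For $K=\KK$, we take for $E_d$ the polynomials of degree at most $d$ in $x_1,\dots,x_d$, and write $\KK_d=[E_d/E_d]$.

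The subfield $\kk(x_1,\dots,x_n)$ is closed in $\KK$, because it meets each $\KK_d$ in a set of the form $[E/E]$. A family of $\KK$ with values in this subfield is a family of the subfield: locally, specialise the other variables to constants which do not kill the denominator.

\begin{lemma}\label{substitution}
Let $E\subset K[y_1,\dots,y_m]$ be a finite-dimensional $\kk$-subspace. There is a point of $K^m$ at which evaluation is injective on $E$.
\end{lemma}

\begin{proof}
This is Kronecker's substitution. Let $v$ be a non-trivial discrete valuation of $K$ which is trivial on $\kk$. The coefficients of the elements of $E$ span a finite-dimensional $\kk$-space, so $|v|$ is bounded by some $c$ on the non-zero coefficients. Let $D$ exceed the degrees of all elements of $E$, choose $u\in K^*$ with $v(u)>2c$, and put $y_i=u^{D^{i-1}}$. The non-zero terms of any element of $E$ then have pairwise distinct valuations.
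\end{proof}

\begin{lemma}\label{embeddings}
The following hold:
\begin{enumerate}
\item If $B\subset K^{m+1}$ is bounded and closed, there is $u\in K$ such that $(c_0,\dots,c_m)\mapsto\sum c_iu^i$ is an embedding of $B$ in $K$.
\item Every bounded closed subset of $\KK$ containing $0$ has an embedding in $K$ which sends $0$ to $0$.
\item Every bounded closed subset of $K^N$ has an embedding in $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subspace $E$, we write $E\cdot E$ for the span of the products of two of its elements.

(1) Choose a finite-dimensional $E\ni 1$ such that $B$ lies in the set $B_E$ of tuples $(P_0/Q,\dots,P_m/Q)$ with $P_i,Q\in E$ and $Q\neq 0$. By Lemma \ref{substitution}, there is $u$ such that evaluation at $u$ is injective on polynomials of degree at most $m$ with coefficients in $E\cdot E$. Cross-multiplying shows that our map is injective on $B_E$, and it sends families to families. The image of $B_E$ is $[E'/E]$, where $E'=\bigoplus_i u^iE$. The maps $P_i/Q$ are families on $H(E',E)$. By Lemma \ref{fractions}, the image is closed and the inverse is algebraic. It remains to restrict to the closed subset $B$.

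(2) It is enough to treat $\KK_d=[E_d/E_d]$. Lemma \ref{substitution} gives a $\kk$-algebra homomorphism $\sigma\colon\kk[x_1,\dots,x_d]\to K$ which is injective on $E_d\cdot E_d$. It induces a bijection $\KK_d\to[\sigma E_d/\sigma E_d]$, compatible with the isomorphism $H(E_d,E_d)\simeq H(\sigma E_d,\sigma E_d)$. This bijection is an embedding by Lemma \ref{fractions}.

(3) For $K=\KK$ this follows from (1). Otherwise $K$ has finite degree $r$ over a subfield $K_0\simeq\kk(x_1,\dots,x_n)$. In a basis of $K$ over $K_0$, the coordinates of a family $A/B$ are families by Cramer's rule, the denominator being the norm of $B$. Conversely, families of coordinates give a family in $K$. So $K^N$ is isomorphic to the closed subset $K_0^{rN}$ of $\KK^{rN}$, and (1) applies.
\end{proof}

\subsection{Groups of birational transformations as spaces}

Since $\Bir(X)$ and its families are birational invariants, we may assume that $X$ is a smooth closed subvariety of $\AA^m$ with a nowhere vanishing top form $\omega$. Let $K=\kk(X)$. Then $X(K)$ is the set of rational self-maps $f$ of $X$, and we define $J(f)\in K$ by $f^*\omega=J(f)\omega$. The next lemma is a variant of the descriptions of families in \cite{BF,RUSb}.

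\begin{lemma}\label{bir}
A map $T\to\Bir(X)$ is a family if and only if it is a family in $X(K)$. The map $g\mapsto (g,J(g)^{-1})$ is an embedding of $\Bir(X)$ in $K^{m+1}$.
\end{lemma}

\begin{proof}
By definition, the families $\rho\colon T\to X(K)$ are the maps induced by a $T$-morphism $\Phi\colon U\to T\times X$, where $U\subset T\times X$ is open and surjects onto $T$. In particular, a family in $\Bir(X)$ is one in $X(K)$. The relative Jacobian of $\Phi$ is a regular function on $U$, so $J\circ\rho$ is a family.

Assume that $J\circ\rho$ has no zero. After shrinking $U$, still surjective onto $T$, the morphism $\Phi$ is \'etale. By Zariski's main theorem, $\rho(a)$ is birational if and only if $\Phi$ is injective on the fibre $U_a$. The complement of the diagonal in $U\times_{T\times X}U$ is smooth over $T$, so its image in $T$ is open. Hence the set of $a$ for which $\rho(a)$ is birational is closed. If it is the whole of $T$, then $\Phi$ is \'etale and injective, thus an open immersion, and $\rho$ is a family in $\Bir(X)$.

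This proves the first assertion. It also shows that the set of pairs $(f,c)\in X(K)\times K$ with $cJ(f)=1$ and $f$ birational is closed, which gives the second one.
\end{proof}

\begin{lemma}\label{jonq}
Let $K=\kk(Y)$. The inclusion $\PGL_2(K)\subset\Bir(Y\times\PP^1)$ is an embedding.
\end{lemma}

\begin{proof}
We apply Lemma \ref{bir} to $Y\times\AA^1$, after shrinking $Y$. The subgroup consists of the transformations which fix the coordinates of $Y$, so it is closed. A family of matrices gives a family of birational maps.

Conversely, let $\rho$ be a family of birational maps with values in the subgroup, and let $z$ be the coordinate of $\AA^1$. Then $a\mapsto\rho(a)(z)$ is a family in $K(z)$. Locally on $T$, we can substitute for $z$ three distinct constants which do not kill its denominator. We obtain three families in $K$ whose differences have no zero. An element of $\PGL_2$ depends regularly on the images of three points, so $\rho$ is a family in $\PGL_2(K)$.
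\end{proof}

By Lemma \ref{bir}, a map $T\to \Cr_n$ is a family if and only if its $n$ coordinates are families in $\KK$. It follows that $\Cr_n$ is closed in $\Cr_{n+1}$, with the same families. We make $\Cr_\infty$ a space by declaring that its families are those of the groups $\Cr_n$. Its topology is then the inductive limit topology.

\section{The homeomorphism types}

\subsection{Universal spaces}

Here we isolate three properties which determine a space up to isomorphism, and we deduce Theorem \ref{A}.

\begin{definition}
A non-empty space $G$ is \emph{universal} if it has the following properties:
\begin{enumerate}[label=\rm{(U\arabic*)}]
\item It has an exhaustion whose terms have embeddings in $\KK$.
\item If $W$ is a closed subset of a quasi-projective variety $T$, every family $W\to G$ extends to an algebraic map $T\to G$.
\item If $B\subset G$ and $B'\subset\KK$ are bounded and closed, with $0\in B'$, there is an embedding $B\times B'\to G$ which sends $(b,0)$ to $b$ for all $b\in B$.
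\end{enumerate}
\end{definition}

\begin{proposition}\label{examples}
The spaces $K^N$, for $N\geq 1$, and $\PGL_2(K)$ are universal. For these spaces, the extension in \textup{(U2)} can be chosen to be a family.
\end{proposition}

\begin{proof}
Property (U1) follows from Lemma \ref{embeddings} (3).

For (U2), embed $T$ in a projective space and let $\rho\colon W\to K^N$ be a family. Locally, $\rho=A_\alpha/B_\alpha$, where $B_\alpha$ is a form with coefficients in $K$ and $A_\alpha$ is a vector of such forms. Multiply them by forms which vanish where this expression is not valid, and then by powers of the coordinates. We obtain finitely many pairs $(A_\alpha,B_\alpha)$, all of the same large degree, such that $A_\alpha=\rho B_\alpha$ on the whole of $W$ and the $B_\alpha$ have no common zero on $W$.

Let $h_\beta$ be forms over $\kk$, of that same degree, whose common zero set in $T$ is $W$. With independent variables $y_\alpha$ and $y'_\beta$, consider
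\[
\frac{\sum_\alpha y_\alpha A_\alpha}{\sum_\alpha y_\alpha B_\alpha+\sum_\beta y'_\beta h_\beta}.
\]
The values of the denominator at the points of $T$ are non-zero, and they lie in a finite-dimensional subspace of $K[y,y']$. By Lemma \ref{substitution}, they stay non-zero when suitable elements of $K$ are substituted for the variables. This gives a family $T\to K^N$ which extends $\rho$.

For a family $\rho\colon W\to\PGL_2(K)$, we find in the same way matrices of forms $M_\alpha$ such that, at each $a\in W$, every $M_\alpha$ is zero or represents $\rho(a)$, and at least one is non-zero. Put
\[
M=\sum_\alpha y_\alpha M_\alpha+\Big(\sum_\beta y'_\beta h_\beta\Big)\mathrm{Id}.
\]
On $W$, the matrix $M$ represents $\rho$. Outside $W$, the part of $\det M$ of degree $2$ in $y'$ is $(\sum y'_\beta h_\beta)^2\neq 0$. So $\det M$ has no zero on $T$, and we conclude again by Lemma \ref{substitution}.

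For (U3), Lemma \ref{embeddings} (2) allows us to assume that $B'\subset K$. In the case of $K^N$, the map
\[
((c_1,\dots,c_N),f)\longmapsto (c_1+uf,c_2,\dots,c_N)
\]
is an embedding of $B\times B'$ for a suitable $u$, by Lemma \ref{embeddings} (1).

In the case of $\PGL_2(K)$, let $\tau(s)\in\PGL_2$ be the translation by $s$. In $\AA^{16}$ we have $g\tau(s)=\nu_0(g)+s\nu_1(g)+s^2\nu_2(g)$ for some morphisms $\nu_i$. The morphism
\[
\PGL_2\times\AA^1\to(\AA^{16})^3,\qquad (g,f)\longmapsto(\nu_0(g),f\nu_1(g),f^2\nu_2(g))
\]
is a closed immersion, because its composition with a linear map is the closed immersion $(g,f)\mapsto (g,g\tau(f))$. So it embeds $B\times B'$ in $B_1^{16}$ for some bounded closed $B_1\subset K^3$. Applying Lemma \ref{embeddings} (1) to $B_1$, we find $u\in K$ such that $(g,f)\mapsto g\tau(uf)$ is an embedding of $B\times B'$.
\end{proof}

Bounded closed subsets of $\KK$ are in general not varieties. The next lemma shows that (U2) nevertheless holds for them.

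\begin{lemma}\label{extension}
Let $G$ be a universal space and let $W\subset Z$ be bounded closed subsets of $\KK$. The following hold:
\begin{enumerate}
\item Every algebraic map $f\colon W\to G$ extends to an algebraic map $Z\to G$.
\item Every embedding $f\colon W\to G$ extends to an embedding $Z\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $n$ with $Z\subset\kk(x_1,\dots,x_n)$. Let $R_d$ be the space of polynomials of degree at most $d$ in these variables, and put $Z_d=[R_d/R_d]$ and $Z_{-1}=\varnothing$. As $Z\subset Z_d$ for large $d$, it is enough to extend $f$ successively to the sets $W\cup Z_d$. So we assume that $W$ is a bounded closed set containing $Z_{d-1}$, and we extend $f$ to $W\cup Z_d$.

Let $H=H(R_d,R_d)$ and $\widetilde W=\pi^{-1}(W)\subset H$. If $P/Q\notin Z_{d-1}$, then $P$ and $Q$ are coprime. Hence $\pi$ restricts to a bijection $H\setminus\widetilde W\to Z_d\setminus W$.

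The map $f\circ\pi$ is a family on some envelope of $\widetilde W$. By Lemma \ref{flatten}, there is a projective morphism $\beta\colon H'\to H$, an isomorphism over $H\setminus \widetilde W$, such that $f\circ\pi\circ\beta$ is a family on $\beta^{-1}(\widetilde W)$. By (U2), this family extends to an algebraic map $F'\colon H'\to G$. Define $F\colon W\cup Z_d\to G$ by
\[
F=f\ \text{ on }W,\qquad F=F'\circ(\pi\circ\beta)^{-1}\ \text{ on }Z_d\setminus W.
\]
The pullback of $F\circ\pi$ to the envelope $H'\sqcup\widetilde W\to H$ is algebraic, so $F\circ\pi$ is algebraic. By Lemma \ref{fractions}, $F$ is algebraic on $Z_d$, and therefore on $W\cup Z_d$.

(2) Extend $f$ to an algebraic map $F\colon Z\to G$, and choose a bounded closed subset $B\subset G$ containing $F(Z)$. By (U1), $B$ is isomorphic to a bounded closed subset of $\KK$. Since $\KK$ is universal, (1) shows that $f^{-1}\colon f(W)\to\KK$ extends to an algebraic map $r\colon B\to\KK$. The algebraic map
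\[
h\colon Z\to\KK,\qquad h(z)=z-r(F(z)),
\]
vanishes on $W$. Choose a bounded closed subset $B'\subset\KK$ containing $h(Z)$ and $0$.

The map $(F,h)\colon Z\to B\times B'$ has the algebraic left inverse $\lambda(b,b')=r(b)+b'$. Its image is the set of $(b,b')$ such that $\lambda(b,b')\in Z$ and $F(\lambda(b,b'))=b$. This set is closed, because two algebraic maps to $B$ agree on a closed set, as one sees by embedding $B$ in $\KK$ and subtracting. Hence $(F,h)$ is an embedding. Its composition with the embedding given by (U3) extends $f$.
\end{proof}

\begin{proposition}\label{unique}
Any two universal spaces are isomorphic. In particular, every universal space is homeomorphic to $\kk(x)$.
\end{proposition}

\begin{proof}
Let $G$ and $G'$ be universal, with exhaustions $(G_d)$ and $(G'_d)$ as in (U1). Let $f\colon W\to W'$ be an isomorphism between bounded closed subsets of $G$ and $G'$. For large $d$ we have $W\subset G_d$, and Lemma \ref{extension} (2) extends $f$ to an isomorphism from $G_d$ onto a bounded closed subset of $G'$. In the same way, the inverse of this extension extends to $G'_e$ for all large $e$.

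Start with $W=W'=\varnothing$ and alternate these two steps, letting $d$ and $e$ tend to infinity. The union of the maps obtained is a bijection $G\to G'$ which is algebraic on each $G_d$, and whose inverse is algebraic on each $G'_e$. Every family takes its values in one term of the exhaustion, so this bijection is an isomorphism. The last assertion follows from Proposition \ref{examples}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
By Lemma \ref{jonq}, the topology of the space $\kk(x)$ is the one used in the introduction. The first assertion then follows from the same lemma and from Propositions \ref{examples} and \ref{unique}.

If $Y$ is not uniruled, every birational transformation of $Y\times\PP^1$ sends a general fibre of the projection to $Y$ into a fibre. Hence $\Bir(Y\times\PP^1)=\PGL_2(\kk(Y))\rtimes\Bir(Y)$. If $\Bir(Y)$ has finite order $m$, then $\Bir(Y\times\PP^1)$ is the disjoint union of $m$ closed cosets, each homeomorphic to $\kk(x)$. The space $\kk(x)$ is connected, being a union of lines through $0$. So $m$ determines the homeomorphism type, and is recovered as the number of connected components.

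For the last assertion, let $Y$ be a product of $n-1$ smooth projective curves of distinct genera $\geq 3$ with trivial automorphism groups. Such curves exist over every field \cite{Poo}. The variety $Y$ contains no rational curve, so it is not uniruled and $\Bir(Y)=\Aut(Y)$. Non-constant maps from a projective curve to a curve of genus $\geq 2$ are rigid, so a morphism from $Y$ to one of its factors depends on at most one coordinate. It follows that $\Aut(Y)$ is trivial, and we take $X=Y\times\PP^1$.
\end{proof}

\subsection{The Cremona group of infinite rank}

We now prove Theorem \ref{B}. The difficulty lies in (U2): when the coordinates of a birational map are extended from $W$ to $T$, the resulting maps need not be birational. We repair this with additional variables, by a rescaled form of the two shears which occur in Klee's trick.

\begin{lemma}\label{stable}
Let $W$ be a closed subset of a quasi-projective variety $T$. Every family $g\colon W\to\Cr_n$ extends to an algebraic map $T\to\Cr_\infty$.
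\end{lemma}

\begin{proof}
Write $x=(x_1,\dots,x_n)$. By Proposition \ref{examples}, the coordinates of $g$ and of $g^{-1}$ extend to families $G,G'\colon T\to\KK^n$, which involve finitely many variables.

Embed $T$ in a projective space with coordinates $t_i$, and let $h_\beta$ be forms of a common degree $m$ which generate the ideal sheaf $\II$ of $W$. With variables $y_\beta$, $y'_i$ of $\KK$ not used so far, put
\[
\eps=\frac{\sum_\beta y_\beta h_\beta(t)}{\big(\sum_i y'_it_i\big)^m}.
\]
This is a family which vanishes on $W$. Outside $W$, its values are transcendental over the field generated by the earlier variables.

Let $D$ denote the Jacobian matrix with respect to $x$. After replacing $G$ by $G+\eps x$, the matrix $DG$ is invertible at every point of $T$. Let $L$ be the field generated over $\kk$ by the variables used so far, other than $x_1,\dots,x_n$. Each value of $G$ is now a dominant rational self-map of $\AA^n_L$. Hence $G'\circ G$ is defined and is a family. The family $\delta=x-G'(G(x))$ vanishes on $W$.

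Let $T'\to T$ be the blowup of $\II$, with exceptional divisor $W'$, and let $h$ be a local generator of $\II\OO_{T'}$. Locally on $T'$, the family $\eps$ is $h$ times a family without zeros. The numerators of $\delta$ have coefficients in $\II$, so $\delta$ is locally $h$ times a family. Therefore $\delta/\eps$ extends to a family $\eta\colon T'\to L(x)^n$. The local extensions agree because $T'\setminus W'$ is dense.

Let $z=(z_1,\dots,z_n)$ be further variables of $\KK$, and consider the difference quotient
\[
\Delta=\frac{G'(G(x)+\eps z)-G'(G(x))}{\eps}.
\]
Write a coordinate of $G'$ locally as $A/B$, with $A$ and $B$ polynomial in $x$. After cancelling $\eps$, the corresponding coordinate of $\Delta$ is a polynomial in $G(x)$, $z$ and $\eps$, divided by $B(G(x))B(G(x)+\eps z)$. This denominator vanishes at no point of the parameter space, as one sees by setting $z=0$. So $\Delta$ extends to a family on $T$. On $W$, its value is $DG'(G(x))z=Dg(x)^{-1}z$.

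Define two families on $T'$ by
\[
\Phi(x,z)=\big(G(x)+\eps z,\ \eta(x)-\Delta\big),\qquad
\Psi(x,z)=\big(x,\ DG(x)(\eta(x)-z)\big).
\]
All values of $\Psi$ are birational transformations of $\AA^{2n}_L$. Outside $W'$, the map $\Phi$ is the composition of the birational maps
\[
(x,z)\mapsto (x,G(x)+\eps z)\qquad\text{and}\qquad (x,w)\mapsto\big(w,(x-G'(w))/\eps\big).
\]
On $W'$ it equals $(g(x),\eta(x)-Dg(x)^{-1}z)$, which is also birational.

Let $\Phi$ and $\Psi$ fix all variables other than $x$ and $z$. By Lemma \ref{bir}, they are families in $\Cr_N$ for some $N$, and so is $\Phi\circ\Psi$. On $W'$ we have $\Phi\circ\Psi(x,z)=(g(x),z)$, which is the element $g$ of $\Cr_\infty$. Thus the map $T\to\Cr_\infty$ equal to $g$ on $W$ and to $\Phi\circ\Psi$ outside $W$ becomes a family on the envelope $T'\sqcup W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
By Proposition \ref{unique}, it suffices to check that $\Cr_\infty$ is universal. Let $G_d$ be the set of $g\in\Cr_d$ such that the $d$ coordinates of $g$ and $J(g)^{-1}$ lie in $\KK_d$. By Lemma \ref{bir}, these sets form an exhaustion, and $G_d$ embeds in $\KK^{d+1}$. Lemma \ref{embeddings} (3) then gives (U1). Property (U2) is Lemma \ref{stable}.

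For (U3), choose $n$ with $B\subset\Cr_n$ and $B'\subset\kk(x_1,\dots,x_n)$, and send $(g,f)\in B\times B'$ to
\[
(x,x_{n+1})\longmapsto (g(x),x_{n+1}+f(x)).
\]
The elements of $\Cr_{n+1}$ of this shape form a closed subset, on which $g$ and $f$ are read from the coordinates. By Lemma \ref{bir} the map is an embedding, and it sends $(g,0)$ to $g$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

When $X$ is not ruled, its birational transformations cannot degenerate. This principle goes back to Matsusaka and Mumford \cite{MM}, see also \cite{CJS}. To avoid resolution of singularities, we derive the form that we need from the ruled residue theorem.

\begin{theorem}[\cite{Ohm}]\label{ohm}
Let $F(t)$ be a simple transcendental extension of a field $F$ and let $w$ be a valuation of $F(t)$. Let $\kappa_0\subset\kappa$ be the residue fields of $F$ and $F(t)$. If $\kappa$ is not algebraic over $\kappa_0$, then $\kappa$ is a simple transcendental extension of a finite extension of $\kappa_0$.
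\end{theorem}

\begin{lemma}\label{complete}
Assume that $X$ is not ruled and let $\rho\colon T\to\Bir(X)$ be a family, with $T$ irreducible. The restriction of $\rho$ to some dense open subset $T_0$ extends to a family on a projective variety $\overline T$ which contains $T_0$ as a dense open subset.
\end{lemma}

\begin{proof}
Take $X\subset\AA^m$ as in Lemma \ref{bir}. On a dense affine open subset $T_0$ we can write $\rho=(A_1/A_0,\dots,A_m/A_0)$, where $A_i\in\OO(T_0)\otimes E$ for a finite-dimensional subspace $E\subset\OO(X)$, and $A_0$ has no zero on $T_0$. This gives a morphism $T_0\to\PP(E^{m+1})$. After shrinking $T_0$ and enlarging $E$, the family of inverses gives a second one. Choose a projective compactification $\overline T$ of $T_0$ to which both morphisms extend. By Lemma \ref{bir}, it is enough to prove that at each $b\in\overline T$ the coordinate $A_0$ is non-zero and the quotients $A_i/A_0$ define a birational map.

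Choose a smooth irreducible curve $C$, a point $c\in C$ and a morphism $C\to\overline T$ which sends $c$ to $b$ and whose image meets $T_0$. The family $\rho$ induces a birational transformation $\Phi$ of $C\times X$ over $C$. Let $w$ be the order of vanishing along $\{c\}\times X$. It is a discrete valuation of $\kk(C\times X)$ with residue field $\kk(X)$.

Put $F=\Phi^*\kk(X)$ and let $t$ be a local parameter at $c$. The field $\kk(C\times X)$ is generated by $F$ and $\kk(C)$, and $\kk(t)$ is $w$-adically dense in $\kk(C)$. So $F(t)$ is dense in $\kk(C\times X)$, and its residue field is also $\kk(X)$. If $w$ were non-trivial on $F$, the residue field of $F$ would have transcendence degree less than $\dim X$, and $X$ would be ruled by Theorem \ref{ohm}. Hence $w$ is trivial on $F$.

The quotients $A_i/A_0$ belong to $F$, so they have no pole along $\{c\}\times X$, and $A_0$ is non-zero at $b$. Since $F$ injects into the residue field, the rational map that they define at $b$ is dominant. In other words, $\Phi$ is defined at the generic point of $\{c\}\times X$ and fixes it. The same holds for $\Phi^{-1}$. Thus $\Phi$ induces an automorphism of the local ring at this point, and the map at $b$ is birational.
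\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
$(1)\Rightarrow(3)$. Let $X$ be birational to $Y\times\PP^1$ and put $K=\kk(Y)$. By Lemma \ref{bir}, the space $\Bir(X')$ embeds in $\kk(X')^N$ for some $N$. The latter is isomorphic to $K$ by Propositions \ref{examples} and \ref{unique}. Finally, $K$ embeds in $\PGL_2(K)$ as the group of translations, and hence in $\Bir(X)$ by Lemma \ref{jonq}.

$(3)\Rightarrow(2)$. By Lemma \ref{fractions}, the subset $\kk+\kk x$ of $\kk(x)$ is closed and isomorphic to $\AA^2$. Since $\kk(x)$ is closed in $\Bir(\AA^2)$, it suffices to take $X'=\AA^2$.

$(2)\Rightarrow(1)$. Suppose that $X$ is not ruled and that a closed subset $Z\subset\Bir(X)$ is homeomorphic to $\AA^2$. Let $(G_d)$ be an exhaustion of $\Bir(X)$. If $Z$ were not bounded, we could choose $g_d\in Z\setminus G_d$ for every $d$. Every subset of the infinite set $\{g_d\}_d$ would meet each $G_e$ in a finite set, and so would be closed. This is impossible because $Z$ is noetherian. Thus $Z$ is the image of a family, and some irreducible component of its parameter variety has dense image in $Z$.

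A family $\rho\colon T\to\Bir(X)$ with $T$ projective has closed image. Indeed, for any family $\sigma\colon S\to\Bir(X)$, the set of $(s,a)$ with $\sigma(s)=\rho(a)$ is closed in $S\times T$, and so is its projection to $S$. Lemma \ref{complete} therefore gives a family $\rho\colon T\to \Bir(X)$ with image $Z$, where $T$ is irreducible and projective. Choose such a family with $\dim T$ minimal.

We finish with a variant of the attractive point argument of \cite{BF}. Let $H\subsetneq T$ be a hyperplane section. By minimality and the irreducibility of $Z$, the closed set $\rho(H)$ is different from $Z$. It meets every infinite closed subset of $Z$, because the preimage of such a subset contains a projective curve. But a proper closed subset of $\AA^2$ lies in a curve $\{f=0\}$, and is then disjoint from the curve $\{f=1\}$. This is a contradiction.
\end{proof}

\begin{remark}\label{open}
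Let $2\leq m<n$. By Theorem \ref{C}, each of $\Cr_m$ and $\Cr_n$ is homeomorphic to a closed subset of the other, so the homeomorphism types of their closed subsets cannot distinguish them. We do not know whether they are homeomorphic, nor whether the topology of $\Bir(X)$ detects rationality. The proof of Theorem \ref{B} does not apply in a fixed rank, since Lemma \ref{stable} adds variables.
\end{remark}

\end{document}
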